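\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{Harnack inequality for fully nonlinear parabolic equations with convex gradient terms of arbitrary growth and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A scale invariant Harnack inequality is proved for bounded nonnegative viscosity solutions of fully nonlinear uniformly parabolic equations with measurable coefficients and a first order term comparable to $G(Du)$. Here $G$ is any nonnegative convex function with $G(s\xi)\ge s^mG(\xi)$ for $s\ge1$ and some $m>1$. Neither a growth bound nor coercivity is assumed, and the constant depends on $G$ only through $m$. When $G$ is doubling, H\"older estimates are obtained, also with unbounded inhomogeneous terms; this covers all convex polynomial Hamiltonians. The diffusion may degenerate in the directions in which $G$ is coercive and superquadratic. The H\"older estimates of Krylov and Safonov and of Cannarsa and Cardaliaguet are then the two extreme cases of one result.

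\medskip
\noindent{\it Keywords: fully nonlinear parabolic equations, viscosity solutions, Harnack inequality, superquadratic Hamiltonians.}

\noindent{\it 2020 MSC: 35B65, 35D40, 35K55, 35F21, 49L25.}
\end{abstract}

\section{Introduction}

The Harnack inequality of Krylov and Safonov \cite{KrS} is the starting point of the regularity theory of non-divergence equations with measurable coefficients. It was carried over to viscosity solutions by Caffarelli \cite{Caf} and Wang \cite{W}. For uniformly parabolic equations
\begin{equation}\label{eq:intro}
u_t+F(x,t,D^2u)+H(x,t,Du)=f,
\end{equation}
this theory treats $H$ as a perturbation of the diffusion. This is possible under the natural growth condition $|H|\le C(1+|Du|^2)$; see \cite{LSU,T,Sir,Gof}, and \cite{J,Ar} for Harnack inequalities with nonhomogeneous gradient terms. Koike, \'Swi\c{e}ch and Tateyama \cite{KST} allowed unbounded coefficients. In the superlinear case they obtained the weak Harnack inequality for $H=\mu|Du|^m$, where $\mu$ is small in $L^q$ and $m<2-(n+2)/q$. Beyond quadratic growth, a bound on $|H|$ alone gives no modulus of continuity.

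There is a second theory, for $H$ comparable to $|Du|^m$ with $m>2$, in which the diffusion is the perturbation. H\"older estimates were proved by Capuzzo Dolcetta, Leoni and Porretta \cite{CLP} in the stationary case and by Cannarsa and Cardaliaguet \cite{CC} for evolution equations; see also \cite{CR,CS,SV,Ci}. These results need coercivity in every direction. Griffin-Pickering and M\'esz\'aros \cite{GM} recently asked what happens under partial coercivity. They gave a positive answer for first order equations in which a linear drift supplies the missing directions.

Neither theory applies to the equation
\begin{equation}\label{eq:model}
u_t-a_{ij}(x,t)u_{x_ix_j}+|u_{x_1}|^3=0
\end{equation}
with measurable uniformly elliptic $(a_{ij})$. At small scales the gradient term dominates the diffusion, but it gives no information in the variables $x_2,\dots,x_n$. The method of Ishii and Lions \cite{IL} tolerates fast growing gradient terms, but it requires continuity or small oscillation of the coefficients. Equations like \eqref{eq:model} arise whenever only some components of a diffusion process can be controlled.

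In this paper we remove both the growth condition and the coercivity. We assume that, up to a quadratic error,
\[
G(\xi/A)\le H(x,t,\xi)\le G(\xi),
\]
where $G\ge0$ is convex and $G(s\xi)\ge s^mG(\xi)$ for $s\ge1$ and some $m>1$. The function $G$ may vanish on a subspace or a cone, need not be even, and may grow arbitrarily fast. No convexity of $F$ or $H$ is needed. Our main result, Theorem \ref{thm:harnack}, gives for bounded nonnegative solutions (with $f=0$ and no quadratic error)
\begin{equation}\label{eq:introH}
u(x+w+z,t-r^2)\le C\Big(u(x,t)+r^2G^*\big(z/r^2\big)\Big)\qquad\mbox{for }|w|\le r,
\end{equation}
where $G^*$ is the Legendre transform of $G$. The constant depends only on $m$, $A$, the dimension and the ellipticity constants. For $z=0$ this is the usual Harnack inequality. The size of $G$ and of $u$ affects only the size of the domain in which the equation has to hold.

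If $G$ is also doubling, we obtain H\"older estimates, for $f\in L^p$ with $p>n+2$ (Theorem \ref{thm:holder}). For bounded $f$ we also treat diffusions which are nondegenerate in only $k$ variables, when $G$ is superquadratic and coercive in the other $n-k$ (Theorem \ref{thm:deg}). The cases $k=n$, $G=0$ and $k=0$, $G=|\xi|^m$ are the H\"older estimates of the two theories above. To our knowledge, both the scale invariant Harnack inequality and the H\"older estimate are new already for \eqref{eq:model}. Unlike the weak Harnack inequality of \cite{KST}, our estimates use both differential inequalities, and they do not contain that result.

The difficulty is that the set where a nonnegative supersolution is small may have arbitrarily small measure, so the covering argument of \cite{KrS} cannot start. We replace it by an iteration on pairs of points: one where the solution is small and one where it is large. A Lipschitz regularization with respect to the support function of a sublevel set of $G$ turns a supersolution into a supersolution of a Pucci equation. By the $W^{2,\e}$ estimate of Lin \cite{Lin} and Wang \cite{W}, most points are then close, in the sense of that support function, to points where the solution is small and nearly minimal on a much smaller scale. The subsolution inequality allows us to move the large value to such a point. Repeating this, we force the two points to meet. The remaining devices are classical: inf- and sup-convolutions, a scaling adapted to the Hamiltonian as in \cite{CS}, and the selection of points with growing values as in \cite{KrS,CafCab}.

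Section 2 contains the hypotheses and the known estimates which we use. The Harnack inequality is proved in Section 3, first under an a priori bound and then in general. The H\"older estimates are derived in Section 4. Section 5 discusses examples and the role of the hypotheses.

\section{Preliminaries}

We fix $n\ge1$, $0<\lambda\le\Lambda$, $A\ge1$, $m>1$ and $k\in\{0,\dots,n\}$, and put $m'=m/(m-1)$. Let $\Pi$ be the orthogonal projection of $\R^n$ onto the first $k$ coordinates, and let $V=\ker\Pi$. For a symmetric matrix $X$ we set
\[
\cP^+(X)=\max\{-\Tr(aX)\ |\ \lambda\Pi\le a\le\Lambda I\},\qquad \cP^-(X)=-\cP^+(-X).
\]
In the uniformly parabolic case $k=n$ these are the Pucci operators and $V=\{0\}$, so every condition involving $V$ is void. We write $\cP^\pm_*$ for the Pucci operators of the class $\lambda I\le a\le2\Lambda I$.

Let $B_r$ be the open ball with center $0$, $Q_r=B_r\times(-r^2,0]$, and $d((x,t),(y,s))=(|x-y|^2+|t-s|)^{1/2}$. We identify $z\in\R^n$ with $(z,0)\in\R^{n+1}$. Sums and differences of sets are taken elementwise. A cylinder is a set $\Omega\times(t_1,t_2]$ with $\Omega$ open.

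Throughout the paper we assume that
\begin{equation}\label{G}
G:\R^n\to[0,\infty)\mbox{ is convex},\qquad G(s\xi)\ge s^mG(\xi)\quad\mbox{for }s\ge1,\ \xi\in\R^n.
\end{equation}
In particular $G(0)=0$. In Section 4 we will also need the doubling condition
\begin{equation}\label{doubling}
G(2\xi)\le A_1G(\xi)\quad\mbox{for }\xi\in\R^n,
\end{equation}
with some $A_1>1$. Given a constant $\mu\ge0$ and $f\ge0$, we consider the extremal inequalities
\begin{align}
u_t+\cP^-(D^2u)+G(Du/A)&\le \mu|\Pi Du|^2+f,\label{sub}\\
u_t+\cP^+(D^2u)+G(Du)&\ge-\mu|\Pi Du|^2-f.\label{super}
\end{align}
They hold for every solution of $u_t+F(x,t,Du,D^2u)=0$ provided that
\[
\cP^-(X)\le F(x,t,\xi,X)-F(x,t,\xi,O)\le\cP^+(X),
\]
\[
G(\xi/A)-\mu|\Pi\xi|^2-f\le F(x,t,\xi,O)\le G(\xi)+\mu|\Pi\xi|^2+f .
\]
Since $G(\xi/A)\le G(\xi)/A$, terms $c(x,t)G(Du)$ with $1/A\le c\le1$ are included.

All solutions are continuous in a cylinder, and inequalities are required in its interior. They are understood in the viscosity sense when $f$ is constant. When $f\in L^p$ they are understood in the $L^p$-viscosity sense of \cite{CKS,KST}, that is, with test functions in $W^{2,1}_{p,\mathrm{loc}}$.

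\begin{dfn}
By a subsolution (resp., supersolution) we mean a function satisfying \eqref{sub} (resp., \eqref{super}) with $\mu=f=0$.
\end{dfn}

For $\Gamma,r>0$ we define two functions with values in $[0,\infty]$:
\[
h_\Gamma(z)=\sup\{\xi\cdot z\ |\ G(\xi)\le\Gamma\},\qquad
L_r(z)=\sup_\xi\{\xi\cdot z-r^2G(\xi)\}=r^2G^*(z/r^2).
\]
Note that $L_r$ is nonincreasing in $r$. We set $\cN_s=\{z\ |\ h_1(z)\le s\}$.

\begin{lem}\label{lem:h}
(i) The function $h_\Gamma$ is sublinear and lower semicontinuous, and $h_\Gamma(z)\ge c|z|$ for some $c>0$. Moreover, $G(\xi)\le\Gamma$ if and only if $\xi\cdot z\le h_\Gamma(z)$ for all $z$.

(ii) We have $h_\Gamma\le h_{s\Gamma}\le s^{1/m}h_\Gamma$ for $s\ge1$. Under \eqref{doubling}, $h_{A_1\Gamma}\ge2h_\Gamma$.

(iii) If $\Gamma=\delta/r^2$, then $h_\Gamma-\delta\le L_r\le\delta(1+h_\Gamma/\delta)^{m'}$.
\end{lem}

\begin{proof}
Part (i) holds because $\{G\le\Gamma\}$ is a closed convex neighborhood of $0$. Part (ii) follows from $\{G\le s\Gamma\}\subset s^{1/m}\{G\le\Gamma\}$ and $2\{G\le\Gamma\}\subset\{G\le A_1\Gamma\}$. The first inequality in (iii) is immediate. For the second, let $\sigma=h_\Gamma(z)/\delta$ and $G(\xi)=s\Gamma$. By (ii) and Young's inequality,
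\[
\xi\cdot z-r^2G(\xi)\le\delta\big(\max\{1,s^{1/m}\}\sigma-s\big)\le\delta\max\{\sigma,\sigma^{m'}\}.\qedhere
\]
\end{proof}

For $X\in\R^{n+1}$ and $r,\delta>0$, the {\it $(X,r,\delta)$-rescaling} of $u$ is $\delta^{-1}u(X+(rx,r^2t))$. It preserves sub- and supersolutions if $G$ is replaced by $\tilde G(\xi)=\Gamma^{-1}G(\delta\xi/r)$, where $\Gamma=\delta/r^2$. The constants $m,A,A_1$ do not change, and
\begin{equation}\label{scale}
\tilde h_s(z)=\delta^{-1}h_{s\Gamma}(rz),\qquad \tilde L_s(z)=\delta^{-1}L_{sr}(rz).
\end{equation}
The quadratic terms are removed by the usual exponential substitution.

\begin{lem}\label{lem:exp}
Let $0\le u\le M$ satisfy \eqref{sub} and \eqref{super}, where $f$ is constant or $f\in L^p$ with $p>n+2$. Put $E=e^{\mu M/\lambda}$. There are smooth functions $\Phi_1,\Phi_2$ with $\Phi_i(0)=0$ and $E^{-1}\le\Phi_1'\le1\le\Phi_2'\le E$ on $[0,M]$ such that $\Phi_1(u)$ satisfies \eqref{sub} and $\Phi_2(u)$ satisfies \eqref{super}, with $(\mu,f)$ replaced by $(0,Ef)$.
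\end{lem}

\begin{proof}
Take $\Phi_1'(s)=e^{\mu(s-M)/\lambda}$ and $\Phi_2'=1/\Phi_1'$. Since $a\xi\cdot\xi\ge\lambda|\Pi\xi|^2$, the terms containing $\Phi_i''$ absorb $\Phi_i'\mu|\Pi Du|^2$. Moreover, $\Phi_1'G(\xi)\ge G(\Phi_1'\xi)$ and $\Phi_2'G(\xi)\le G(\Phi_2'\xi)$. We apply this computation to test functions.
\end{proof}

Given $b\ge1$, we will use the sets
\[
J_r=\ol B_{(b+3)r}\times[-3r^2,0],\qquad T_r=\ol B_{(b+1)r}\times[-2r^2,-r^2],\qquad D=\ol B_{b+1}\times[-2,-\tfrac12].
\]
We recall three estimates for Pucci equations. Parts (i) and (iii) below are standard forms of the weak Harnack inequality and the local maximum principle; see \cite{W,IS}, or Theorem 3.4 and Proposition 4.5 of \cite{KST}. Part (ii) is the $W^{2,\e}$ estimate of \cite{W}, in the form of Proposition 3.1 of \cite{Dan}.

\begin{prop}\label{prop:known}
There are $C,\e_0>0$, depending only on $n,\lambda,\Lambda,b$, with the following properties.

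(i) If $W\ge0$ and $W_t+\cP_*^+(D^2W)\ge0$ in $B_{b+2}\times(-3,0]$, then
\[
|\{W>s\}\cap D|\le C(W(0,0)/s)^{\e_0}\quad\mbox{for }s>0.
\]

(ii) Let $|W|\le1$ and $W_t+\cP_*^+(D^2W)\ge0$ in $Q_1$, and let $s>0$. For all $(x,t)\in B_{1/2}\times(-\frac12,-\frac14)$ outside a set of measure at most $Cs^{-\e_0}$, there is $\xi\in\R^n$ such that
\[
W(y,t')\ge W(x,t)+\xi\cdot(y-x)-s\big(|y-x|^2+t-t'\big)\quad\mbox{for }(y,t')\in Q_1,\ t'\le t.
\]

(iii) If $W\ge0$ and $W_t+\cP_*^-(D^2W)\le0$ in $Q_1$, then $W(0,0)\le C\int_{Q_1}W\,dxdt$.
\end{prop}

\section{The Harnack inequality}

\subsection{A conditional estimate}

We first show that an inequality of the form \eqref{eq:introH} with a large constant $\Theta$ improves itself. The result is stated for two functions, since Lemma \ref{lem:exp} produces two.

\begin{thm}\label{thm:key}
Let $b\ge1$ and $\e\in(0,1)$, and let $m>2$ if $k<n$. There exist $R\ge3$, $S>0$ and $\kappa>0$, depending only on $n,\lambda,\Lambda,m,A,b,\e$, such that the following holds. Assume that $h_1(\zeta)\le\kappa|\zeta|$ for $\zeta\in V$. Let $u$ be a subsolution and $v$ a supersolution in a cylinder containing $J_1+J_1+\cN_R-\cN_R$. Set
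\[
U=J_1-\cN_R,\qquad Z=\{P\in U\ |\ v(P)\le R\},
\]
and suppose that for some $\Theta\ge0$:
\begin{itemize}
\item[(a)] $v\ge0$ in $U$ and $v(0,0)\le1$;
\item[(b)] $u\le0$ in $Z$;
\item[(c)] $u(P+P'+z)\le\Theta\,(1+v(P)+L_r(z))$ for $P\in Z$, $0<r\le1$, $P'\in T_r$, $z\in\cN_R$.
\end{itemize}
Then
\[
u(w+z,-1)\le\e\Theta+S\qquad\mbox{for }|w|\le b,\ z\in\cN_2 .
\]
\end{thm}

The proof alternates two lemmas. Both hold for every sufficiently large $N\ge2$, depending only on $n,\lambda,\Lambda,b$. We fix such an $N$, requiring also that $D+J_\rho\subset J_1$ for $\rho\le1/N$.

The first lemma says that a point where a supersolution is nearly minimal gives rise to many such points on a smaller scale.

\begin{lem}\label{lem:super}
Let $\eta,\rho\in(0,1/N]$, $K=4\eta^{-N-1}$, and $g=\theta h_1$ with $0<\theta\le1$. Assume that $h_1(\zeta)\le\rho|\zeta|$ for $\zeta\in V$. Let $v$ be a supersolution in a cylinder containing $J_1-\{g\le K\}$, with $v(0,0)\le1$ and
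\begin{equation}\label{nearmin}
v(P-z)+(1-\eta)g(z)\ge0\qquad\mbox{for }P\in J_1,\ g(z)\le K.
\end{equation}
Then there is a measurable set $\cE\subset D$ with $|D\setminus\cE|\le\eta$ and the following property. For every $P\in\cE$ there is $z^*$ such that $g(z^*)\le K/4$, $v(P-z^*)\le K$, and
\begin{equation}\label{newmin}
v(P-z^*+P'-z)+g(z)\ge v(P-z^*)-K\rho\qquad\mbox{for }P'\in J_\rho,\ g(z)\le K/2 .
\end{equation}
\end{lem}

\begin{proof}
For $P\in J_1$ we define
\[
W(P)=\min\{v(P-z)+g(z)\ |\ g(z)\le K\},\qquad \widehat W=\min\{W,\eta K/2\}.
\]
The set $\{g\le K\}$ is compact, so the minimum is attained and $W$ is continuous. By \eqref{nearmin}, a minimizer $z^*$ satisfies
\begin{equation}\label{minimizer}
\eta\, g(z^*)\le W(P).
\end{equation}
Thus $\widehat W\ge0$, and clearly $\widehat W(0,0)\le1$. If $W(P)<\eta K/2$, then $g(z^*)<K/2$. Using $z^*+e$ as a competitor, we obtain at such points
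\begin{equation}\label{lip}
W(P+e)\le W(P)+g(e)\qquad\mbox{if }e\in\R^n,\ g(e)\le K/2,\ P+e\in J_1 .
\end{equation}
In particular, $\widehat W$ is $\rho$-Lipschitz in the directions of $V$.

We claim that
\begin{equation}\label{What}
\widehat W_t+\cP^+(D^2\widehat W)\ge-1\quad\mbox{in the interior of }J_1 .
\end{equation}
Let a smooth $\phi$ touch $\widehat W$ from below at $P$. If $\widehat W(P)=\eta K/2$, then $\phi$ has a local maximum at $P$ and the inequality is clear. Otherwise \eqref{lip} gives $D\phi(P)\cdot e\le g(e)\le h_1(e)$ for all $e$. Hence $G(D\phi(P))\le1$ by Lemma \ref{lem:h}(i). Since $\phi(\cdot+z^*)-g(z^*)$ touches $v$ from below at $P-z^*$, \eqref{What} follows.

In $B_{b+2}\times(-3,0]$ we now set
\[
W_0(P)=\min\{\widehat W(P+\zeta)+|\zeta|^2\ |\ \zeta\in V,\ |\zeta|\le1\},\qquad \widetilde W=W_0+(1+2n\lambda)(t+3).
\]
By the Lipschitz bound, minimizers satisfy $|\zeta|\le\rho<1$, and $\widehat W-\rho^2\le W_0\le\widehat W$. Let $\phi$ touch $W_0$ from below. A translate of $\phi$ touches $\widehat W$ from below, so $\phi_t-\Tr(aD^2\phi)\ge-1$ for some $a$ with $\lambda\Pi\le a\le\Lambda I$. Varying $\zeta$, we also see that $D^2\phi\le2I$ on $V$. Therefore
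\[
\phi_t-\Tr\big((a+\lambda(I-\Pi))D^2\phi\big)\ge-1-2n\lambda .
\]
Since $\lambda I\le a+\lambda(I-\Pi)\le2\Lambda I$, we conclude that $\widetilde W_t+\cP_*^+(D^2\widetilde W)\ge0$. Moreover, $\widetilde W\ge0$ and $\widetilde W(0,0)\le C$.

Let $s\ge1$. We apply Proposition \ref{prop:known}(i) to $\widetilde W$. We also apply Proposition \ref{prop:known}(ii) to $s^{-1}\min\{\widetilde W,s\}$ in finitely many cylinders of radius $1/2$ whose inner parts cover $D$. The slope $\xi$ in (ii) satisfies $|\xi|\le Cs$, as we see by taking $y=x+\xi/(4|\xi|)$ and $t'=t$. Thus, for all $P\in D$ outside a set of measure at most $Cs^{-\e_0}$,
\[
\widetilde W(P)\le s,\qquad \widetilde W\ge\widetilde W(P)-Cs^2\rho\quad\mbox{in }P+J_\rho .
\]
We choose $s=(C/\eta)^{1/\e_0}$ and let $\cE$ be the set of these points. For large $N$ we obtain, for $P\in\cE$,
\[
\widehat W(P)\le\eta^{-N}=\eta K/4,\qquad \widehat W\ge\widehat W(P)-K\rho\quad\mbox{in }P+J_\rho .
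\]
Hence $W(P)=\widehat W(P)$. A minimizer $z^*$ satisfies $g(z^*)\le K/4$ by \eqref{minimizer}, and $v(P-z^*)\le W(P)\le K$. Finally, if $P'\in J_\rho$ and $g(z)\le K/2$, then
\[
v(P+P'-z^*-z)+g(z^*)+g(z)\ge W(P+P')\ge W(P)-K\rho ,
\]
which is \eqref{newmin}.
\end{proof}

The second lemma moves a large value of a subsolution into a prescribed set of almost full measure. We write $V_\tau=\{\zeta\in V\ |\ |\zeta|\le1/\tau\}$.

\begin{lem}\label{lem:sub}
Let $\eta,\tau\in(0,1/N]$, $|w|\le b$, $h_1(z)\le H$ and $0\le M\le M_*$. Let $u$ be a subsolution in a neighborhood of the sets $T_1+V_\tau+sz$, $0\le s\le1$. Suppose that $u\le M_*$ in these sets and $u\le M$ in $T_1+V_\tau$. If $\cE\subset T_1$ is measurable and $|T_1\setminus\cE|\le\eta$, then there are $P\in\cE$ and $\zeta\in V_\tau$ such that
\[
u(w+z,-1)\le u^+(P+\zeta)+N(\eta M+\tau M_*)+2(1+2AH/\tau)^{m'} .
\]
\end{lem}

\begin{proof}
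Put $\Xi=(1+2AH/\tau)^{m'}$ and $\sigma=\sup_{\cE+V_\tau}u^+$. Choose a smooth $\chi:[-1,0]\to[0,1]$ with $\chi=0$ on $[-1,-\tau]$, $\chi(0)=1$ and $0\le\chi'\le2/\tau$. By Lemma \ref{lem:h}(iii), the function $\bar u(x,t)=u(w+\chi(t)z+x,t-1)$ satisfies, in the viscosity sense,
\[
\bar u_t+\cP^-(D^2\bar u)\le\chi'z\cdot D\bar u-G(D\bar u/A)\le L_1(A\chi'z)\le\Xi .
\]
In $Q_1$ we define
\[
W(x,t)=\max_{\zeta\in V_\tau}\big\{\bar u(x+\zeta,t)-M_*\tau^2|\zeta|^2\big\}-\sigma-(\Xi+2n\lambda M_*\tau^2)(t+1).
\]
Where $W>0$, maximizers satisfy $|\zeta|<1/\tau$. A function $\phi$ touching $W$ from above at such a point therefore has $D^2\phi\ge-2M_*\tau^2I$ on $V$. Adding $\lambda(I-\Pi)$ to the coefficient matrix as in the previous proof, we find $(W^+)_t+\cP_*^-(D^2W^+)\le0$ in $Q_1$.

We have $W^+\le M_*$ everywhere. For $t\le-\tau$ we have $W^+(x,t)\le M$, and $W^+(x,t)=0$ if in addition $(w+x,t-1)\in\cE$. Proposition \ref{prop:known}(iii) gives $W(0,0)\le C(\tau M_*+\eta M)$. Hence
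\[
u(w+z,-1)\le\sigma+N(\eta M+\tau M_*)+\Xi .
\]
The set $\cE$ is nonempty for large $N$, and we choose $P,\zeta$ with $u^+(P+\zeta)\ge\sigma-\Xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:key}]
We first fix the parameters. Let
\[
\eta_0=\frac{\e}{4^{m'+1}N},\qquad K_j=4\eta_j^{-N-1}\ \ (j\ge0),\qquad R=2K_0,\qquad \eta_j=\frac{\eta_0}{2^jR}\ \ (j\ge1).
\]
Put $\beta=\frac12$ if $k=n$, and $\beta=\frac12-\frac1m$ if $k<n$. Starting from $\delta_0=1$ and $H_0=2$, we define
\[
\delta_{j+1}=\frac{\delta_j}{K_{j+1}},\qquad r_j=\delta_j^{1/\beta},\qquad \rho_j=\frac{r_{j+1}}{r_j},\qquad \Gamma_j=\frac{\delta_j}{r_j^2},
\]
\[
H_{j+1}=K_j\rho_j^{-2},\qquad \tau_j=\eta_j(3+H_j)^{-m'},\qquad \theta_j=\prod_{i>j}(1-\eta_i),\qquad g_j=\theta_jh_{\Gamma_j}.
\]
Then $\frac12\le\theta_j\le1$, the sequence $\Gamma_j\ge1$ is increasing, and $\rho_j\le K_{j+1}^{-2}$. Consequently
\begin{equation}\label{param}
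g_j\le(1-\eta_{j+1})g_{j+1},\qquad K_j\rho_j\delta_j\le\delta_{j+1},\qquad 1+\sum_{j\ge0}K_j\delta_j\le K_0+3\le R .
\end{equation}
The sequences $K_j$, $\rho_j^{-1}$, $H_j$, $\tau_j^{-1}$ grow at most geometrically. On the other hand, $K_j\ge2^j$ gives $\delta_j\le2^{-j^2/2}$. Therefore
\[
S:=\sum_{j\ge0}2\delta_j(1+2AH_j/\tau_j)^{m'}<\infty,\qquad \kappa:=\inf_{j\ge0}\frac{\min\{\rho_j,\tau_j\}}{\delta_j}>0 .
\]
If $k<n$, Lemma \ref{lem:h}(ii) gives $h_{\Gamma_j}(r_j\zeta)\le\kappa r_j^{1-2/m}|\zeta|=\kappa\delta_j^2|\zeta|$ for $\zeta\in V$. So in all cases
\begin{equation}\label{Vsmall}
h_{\Gamma_j}(r_j\zeta)\le\min\{\rho_j,\tau_j\}\,\delta_j|\zeta|\qquad\mbox{for }\zeta\in V.
\end{equation}

We will construct points $X_j$ and $Y_j=X_j+(w_j+z_j,-r_j^2)$ with the following properties.
\begin{itemize}
\item[(I)] $U_j:=X_j+J_{r_j}-\{g_j\le K_j\delta_j\}\subset U$, and $v(X_j)\le1+\sum_{i<j}K_i\delta_i$.
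\item[(II)] $v(X_j+P-z')+(1-\eta_j)g_j(z')\ge v(X_j)-\delta_j$ for $P\in J_{r_j}$, $g_j(z')\le K_j\delta_j$.
\item[(III)] $|w_j|\le br_j$ and $h_{\Gamma_j}(z_j)\le H_j\delta_j$. If $j\ge1$, then $h_1(z_j)\le K_{j-1}\delta_{j-1}$.
\end{itemize}
By (a), they hold for $X_0=(0,0)$, $w_0=w$, $z_0=z$. Assume that they hold for some $j$. Then $X_j\in Z$ by \eqref{param}. In this step we write $\widehat P=(r_jx,r_j^2t)$ for $P=(x,t)$.

By (II), \eqref{scale} and \eqref{Vsmall}, Lemma \ref{lem:super} applies to the $(X_j,r_j,\delta_j)$-rescaling of $v-v(X_j)+\delta_j$, with $(\eta,\rho,\theta)=(\eta_j,\rho_j,\theta_j)$. Let $\cE\subset D$ be the resulting set, and put
\[
\cE'=\{P\in T_1\ |\ P+(0,\rho_j^2)\in\cE\}.
\]
Since $T_1+(0,\rho_j^2)\subset D$, we have $|T_1\setminus\cE'|\le\eta_j$.

Next, let $0\le s\le1$ and $\zeta\in V_{\tau_j}$. By \eqref{Vsmall}, $h_{\Gamma_j}(r_j\zeta)\le\delta_j$. Thus (III) and Lemma \ref{lem:h} give
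\[
h_1(sz_j+r_j\zeta)\le K_0+1\le R,\qquad L_{r_j}(sz_j+r_j\zeta)\le(2+sH_j)^{m'} .
\]
Hypothesis (c), at the point $X_j$, now yields
\[
u\le\Theta(1+v(X_j))(3+sH_j)^{m'}\quad\mbox{in }X_j+T_{r_j}+sz_j+r_jV_{\tau_j}.
\]
We apply Lemma \ref{lem:sub} to the $(X_j,r_j,\delta_j)$-rescaling of $u$ and to the set $\cE'$, with $(\eta,\tau,H)=(\eta_j,\tau_j,H_j)$. The bounds $M$ and $M_*$ come from $s=0$ and $s=1$. By the choice of $\tau_j$, we obtain $P\in\cE'$ and $\zeta\in V_{\tau_j}$ such that the point $Y_{j+1}:=X_j+\widehat P+r_j\zeta$ satisfies
\begin{equation}\label{step}
u^+(Y_j)\le u^+(Y_{j+1})+4^{m'}N\eta_j(1+v(X_j))\Theta+2\delta_j(1+2AH_j/\tau_j)^{m'} .
\end{equation}
Let $z^*$ be the vector given by Lemma \ref{lem:super} at $P+(0,\rho_j^2)\in\cE$. We set
\[
X_{j+1}=X_j+\widehat P+(0,r_{j+1}^2)-r_jz^*,\qquad w_{j+1}=0,\qquad z_{j+1}=r_j(z^*+\zeta).
\]
Then $Y_{j+1}=X_{j+1}+(z_{j+1},-r_{j+1}^2)$, as required.

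Let us check (I)--(III) for $j+1$. Lemma \ref{lem:super} gives $g_j(r_jz^*)\le K_j\delta_j/4$ and $v(X_{j+1})\le v(X_j)+K_j\delta_j$. If $g_{j+1}(z')\le K_{j+1}\delta_{j+1}=\delta_j$, then $g_j(z')\le K_j\delta_j/2$. Together with $D+J_{\rho_j}\subset J_1$, this shows that $U_{j+1}\subset U_j$, and (I) follows. For such $z'$ and for $P'\in J_{r_{j+1}}$, inequality \eqref{newmin} reads
\[
v(X_{j+1}+P'-z')+g_j(z')\ge v(X_{j+1})-K_j\rho_j\delta_j .
\]
This implies (II) by \eqref{param}. Finally, $h_{\Gamma_j}(z_{j+1})\le K_j\delta_j/2+\delta_j\le K_j\delta_j$. Hence $h_1(z_{j+1})\le K_j\delta_j$ and
\[
h_{\Gamma_{j+1}}(z_{j+1})\le\frac{\Gamma_{j+1}}{\Gamma_j}K_j\delta_j=H_{j+1}\delta_{j+1},
\]
which is (III). The construction is complete.

By (III), $h_1(z_j)\to0$, so $Y_j-X_j\to0$. All $X_j$ lie in the compact set $Z$. Thus (b) and the continuity of $u$ give $u^+(Y_j)\to0$. Since
\[
\sum_{j\ge0}\eta_j(1+v(X_j))\le2\eta_0+\frac{1+R}{R}\,\eta_0\le4\eta_0,
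\]
summing \eqref{step} over $j$ gives $u(Y_0)\le\e\Theta+S$.
\end{proof}

\subsection{The general case}

We now remove the a priori bound (c).

\begin{thm}\label{thm:harnack}
Let $k=n$ and assume \eqref{G}. There exists $C_0=C_0(n,\lambda,\Lambda,m,A)$ such that the following holds. Let $M>0$ and $0<r\le\ell$ satisfy
\begin{equation}\label{room}
G(\xi)\le M/r^2\qquad\mbox{for }|\xi|\le M/\ell .
\end{equation}
Let $f\ge0$ be a constant, and let $0\le u\le M$ satisfy \eqref{sub} and \eqref{super} in $\cO=B_{C_0\ell}\times(-9r^2,0]$. Then
\begin{equation}\label{harnack}
u(w+z,-r^2)\le C_0\,e^{2\mu M/\lambda}\big(u(0,0)+L_r(z)+r^2f\big)
\end{equation}
whenever $|w|\le r$ and $w+z\in B_{C_0\ell}$.
\end{thm}

\begin{rem}
Condition \eqref{room} is not a growth restriction. For any $G$, $M$ and $\ell$, it holds for all small $r$. For any $G$, $M$ and $r$, it holds for all large $\ell$. For equation \eqref{eq:model} it reads $\ell\ge(Mr)^{2/3}$.
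\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
With the notation of Lemma \ref{lem:exp}, let
\[
\underline u=\Phi_1(u)-Ef(t+9r^2),\qquad v=\Phi_2(u)+Ef(t+9r^2).
\]
Then $\underline u$ is a subsolution, $v\ge0$ is a supersolution, and $\underline u\le\min\{v,M\}$.

We work with $b=1$. Fix $\eta\le1/N$, depending only on $n,\lambda,\Lambda$, such that
\begin{equation}\label{eta}
\big|D\cap\big(P'+B_{1/4}\times(\tfrac1{16},\tfrac14)\big)\big|>\eta\qquad\mbox{for all }P'\in T_1 .
\end{equation}
Put $K=4\eta^{-N-1}$ and $C_1=(16K+33)^{m'}$. Let $R$ and $S$ be given by Theorem \ref{thm:key} for $\e=1/(2C_1)$, and set $\Theta_0=2(R+S)$ and $C_2=8+2R+K$.

For $X\in\cO$, $0<s\le r$ and $\delta>0$, we call the triple $(X,s,\delta)$ {\it bad} if $v(X)\le\delta$ and there is a point $Y=X+(w+z,-s^2)\in\cO$ with
\[
|w|\le s,\qquad L_s(z)\le\delta,\qquad \underline u(Y)>\Theta_0\delta .
\]
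Note that then $\delta\le M$. It is enough to show that no triple $((0,0),r,\delta)$ is bad. Indeed, this gives $\underline u(w+z,-r^2)\le\Theta_0(v(0,0)+L_r(z))$, and \eqref{harnack} follows if $C_0\ge18\Theta_0$.

Let $s\le r$ and $\delta\le M$. By Lemma \ref{lem:h}(ii) and \eqref{room},
\[
h_{\delta/s^2}(z)\ge(\delta/M)^{1/m}h_{M/r^2}(z)\ge(\delta/M)^{1/m}M|z|/\ell .
\]
In other words,
\begin{equation}\label{size}
h_{\delta/s^2}(z)\le c\,\delta\quad\mbox{implies}\quad|z|\le c\,\ell\,(\delta/M)^{1/m'}\le c\,\ell .
\end{equation}

Let $(X,s,\delta)$ be bad, where $X=(x,t)$ and $X+\ol B_{C_2\ell}\times[-6s^2,0]\subset\cO$. We claim that there is a bad triple $(X',s',\delta')$, $X'=(x',t')$, with
\begin{equation}\label{next}
s'\le\frac s2,\qquad\delta'\ge2\delta,\qquad0\le t-t'\le6s^2,\qquad|x'-x|\le C_2\big(s+\ell(\delta'/M)^{1/m'}\big).
\end{equation}
By \eqref{size}, all sets used in the proof of this claim lie in $\cO$.

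Consider the $(X,s,\delta)$-rescalings of $\underline u-R\delta$ and $v$. They satisfy (a) and (b) of Theorem \ref{thm:key}, because $v\ge0$ and $\underline u\le v$. Also $L_s(z)\le\delta$ implies $h_{\delta/s^2}(z)\le2\delta$. If (c) held with $\Theta=C_1\Theta_0$, we would get $\underline u(Y)\le(R+\Theta_0/2+S)\delta=\Theta_0\delta$. Hence (c) fails. In the original variables, there are
\[
P\in X+J_s-\{h_{\delta/s^2}\le R\delta\},\qquad0<\sigma\le s,\qquad P'\in T_\sigma,\qquad z'\in\R^n
\]
such that $Y'=P+P'+z'\in\cO$ satisfies
\[
\underline u(Y')>C_1\Theta_0\,\delta_*,\qquad\mbox{where }\delta_*=\delta+v(P)+L_\sigma(z').
\]
In particular $\delta_*\le M$.

Since $v\ge0$, Lemma \ref{lem:super} applies to the $(P,\sigma,\delta_*)$-rescaling of $v$, with $\theta=1$ and $\rho=1/N$. In view of \eqref{eta}, it provides $P''\in J_\sigma$ and $z^*$ such that
\[
P'-P''=(w',-s'^2),\qquad|w'|\le\frac\sigma4\le s'\le\frac\sigma2,\qquad h_{\delta_*/\sigma^2}(z^*)\le K\delta_*,
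\]
and such that $X'=P+P''-z^*$ satisfies $v(X')\le K\delta_*$. We have
\[
Y'=X'+(w'+z'+z^*,-s'^2),\qquad h_{\delta_*/\sigma^2}(z'+z^*)\le(K+2)\delta_* .
\]
Lemma \ref{lem:h}(iii), used with $\delta_*/16$ and $\sigma/4$, gives
\[
L_{s'}(z'+z^*)\le L_{\sigma/4}(z'+z^*)\le C_1\delta_* .
\]
Thus $(X',s',\delta')$ is bad for $\delta'=C_1\delta_*$, and \eqref{next} follows from \eqref{size}. The claim is proved.

Suppose now that $((0,0),r,\delta_0)$ is bad, and iterate the claim. After $i$ steps we have bad triples $(X_l,s_l,\delta_l)$, $l\le i$, with $s_l\le2^{-l}r$ and $\delta_l\le2^{l-i}M$. By \eqref{next},
\[
t_i-6s_i^2\ge-8r^2,\qquad|x_i|\le C_2\ell\Big(2+\sum_{l\ge0}2^{-l/m'}\Big).
\]
If $C_0$ is large, the claim therefore applies again, and the iteration never stops. This contradicts $2^i\delta_0\le\delta_i\le M$.
\end{proof}

\begin{cor}
Let $k=n$, assume \eqref{G}, and let $f\ge0$ be constant. Then \eqref{harnack} holds for all $|w|\le r$ and $z\in\R^n$ if $0\le u\le M$ satisfies \eqref{sub} and \eqref{super} in $\R^n\times(-9r^2,0]$. When $f=0$, every bounded time independent function satisfying \eqref{sub} and \eqref{super} in $\R^n$ is constant.
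\end{cor}

\begin{proof}
For the first statement we take $\ell$ large. For the second, we apply the first to translates of $u-\inf u$ with $z=0$ and $r\to\infty$. This gives $\sup u-\inf u\le C(u(x)-\inf u)$ for every $x$.
\end{proof}

\section{Applications}

\subsection{H\"older continuity}

H\"older estimates do not follow from Theorem \ref{thm:harnack} by the usual iteration, because $\ell/r$ may be unbounded as $r\to0$. In fact, \eqref{G} alone does not give estimates which are uniform in $G$; see Section 5. We derive them from Theorem \ref{thm:key} under the doubling condition.

\begin{thm}\label{thm:holder}
Let $k=n$, and assume \eqref{G} and \eqref{doubling}. There exists $\alpha\in(0,1)$, depending only on $n,\lambda,\Lambda,m,A,A_1$ and $\mu M$, such that the following holds for every $u$ satisfying \eqref{sub}, \eqref{super} and $0\le u\le M$.

(i) If the inequalities hold in $Q_1$ and $f\in L^p(Q_1)$ with $n+2<p<\infty$, then
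\[
|u(P)-u(P')|\le C\,d(P,P')^\alpha\qquad\mbox{for }P,P'\in Q_{1/2}.
\]
Here $C$ depends on the same quantities as $\alpha$ and on $p$, $M$, $\|f\|_{L^p(Q_1)}$, $\sup_{B_1}G$.

(ii) If the inequalities hold in $\R^n\times(-3,0]$ and $f=0$, then
\[
|u(P)-u(P')|\le CM\,d(P,P')^\alpha\qquad\mbox{for }P,P'\in\R^n\times(-1,0],
\]
where $C$ depends only on the same quantities as $\alpha$.
\end{thm}

We first prove a normalized statement, for every $k$.

\begin{prop}\label{prop:holder}
Assume \eqref{G} and \eqref{doubling}, let $E\ge1$, and let $m>2$ if $k<n$. There exist $\alpha\in(0,1)$, $\kappa_1>0$ and $C_3\ge1$, depending only on $n,\lambda,\Lambda,m,A,A_1,E$, with the following property. Suppose that $G\le1$ in $B_{1/\ell}$ for some $\ell\ge1$, and that $h_1(\zeta)\le\kappa_1|\zeta|$ for $\zeta\in V$. Let $0\le u\le1$ be continuous in $B_{C_3\ell}\times(-3,0]$. Suppose that $\underline u=\Phi_1(u)-\psi$ is a subsolution and $v=\Phi_2(u)+\psi$ is a supersolution, where $E^{-1}\le\Phi_i'\le E$ on the range of $u$ and
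\[
|\psi(x,t)-\psi(y,s)|\le\kappa_1\big(|x-y|/\ell+|t-s|^{1/2}\big).
\]
Then $|u(P)-u(P')|\le C_3\,d(P,P')^\alpha$ for $P,P'\in Q_1$.
\end{prop}

\begin{proof}
Let $b=4E(1+4n\Lambda)^{1/2}$ and $\e=1/(16E^2)$, and let $R,S,\kappa$ be given by Theorem \ref{thm:key}. We choose $\gamma>0$ so small that $\delta=2E\gamma$ and $r=\sqrt\delta$ satisfy
\begin{equation}\label{gamma}
2(b+3)r\le1,\qquad(R+1)\delta\le1,\qquad E\big((S+3E^2R)\delta+\gamma\big)\le\tfrac14 .
\end{equation}
By \eqref{doubling} and Lemma \ref{lem:h}(ii), there is $\vartheta\in(0,r)$ such that
\begin{equation}\label{vartheta}
h_\Gamma\le\delta\,h_{(1-\gamma)\vartheta^{-2}\Gamma}\qquad\mbox{for all }\Gamma>0 .
\end{equation}
If $k<n$, we also require $\vartheta^{1-2/m}\le1-\gamma$. Finally, let $\kappa_1=\min\{\gamma/8,\kappa r\}$ and $C_3\ge1+4/\gamma$.

We put $\omega_j=(1-\gamma)^j$, $r_j=\vartheta^j$, $\Gamma_j=\omega_j/r_j^2\ge1$, and
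\[
\cO_j=B_{(1+4\omega_j/\gamma)\ell}\times(-1-2r_j^2,0],
\]
\[
\cD_j=\{(w+z,s)\ |\ |w|\le r_j,\ |s|\le r_j^2,\ h_{\Gamma_j}(z)\le\omega_j\}.
\]
We will show by induction that
\begin{equation}\label{osc}
u(Y)-u(X)\le\omega_j\qquad\mbox{if }X,Y\in\cO_j\mbox{ and }Y-X\in\cD_j .
\end{equation}
This gives the result with $\alpha=\log(1-\gamma)/\log\vartheta$, since $Q_1\subset\cO_j$, and $d(P,P')\le r_j$ implies $\pm(P-P')\in\cD_j$.

The case $j=0$ is trivial. Assume \eqref{osc} for some $j$, and suppose that $X,Y\in\cO_{j+1}$, $Y-X\in\cD_{j+1}$ and $u(Y)-u(X)>\omega_{j+1}$. All points considered below lie in
\[
\cU=\big(X+\cD_j-\{h_{\Gamma_j}\le\omega_j\}\big)\cap\{t\le0\}.
\]
Since $h_{\Gamma_j}(z)\ge h_1(z)\ge|z|/\ell$, the points of $\cU$ are within spatial distance $3\omega_j\ell$ of $X$. Hence $\cU\subset\cO_j$, and the oscillation of $\psi$ on $\cU$ is at most $8\kappa_1\omega_j\le\gamma\omega_j$.

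After the $(X,r_j,\omega_j)$-rescaling and the subtraction of constants, we may assume that $X=(0,0)$, that $r_j=\omega_j=\Gamma_j=1$, and that $u,\underline u,v$ vanish at $X$. Let $\varphi$ be either $\underline u$ or $v$. For $P,P'\in\cU$ and $c\ge0$ we have
\begin{equation}\label{compare}
\begin{array}{l}
u(P)-u(P')\le c\ \Longrightarrow\ \varphi(P)-\varphi(P')\le Ec+\gamma,\\[2pt]
\varphi(P)-\varphi(P')\le c\ \Longrightarrow\ u(P)-u(P')\le E(c+\gamma).
\end{array}
\end{equation}
By \eqref{vartheta}, $Y=(w+z,s)$ with $|w|<r$, $|s|<r^2$ and $h_1(z)\le\delta$. Moreover, $u(Y)>1-\gamma$.

We check the hypotheses of Theorem \ref{thm:key} for the $(X,r,\delta)$-rescalings of $\underline u-3E^2R\delta$ and $v+\delta$. Since $\delta/r^2=1$, the set $U$ of that theorem corresponds to $J_r-\cN_{R\delta}$.

If $P\in J_r-\cN_{R\delta}$, then $Y-P\in\cD_j$ by \eqref{gamma}. Thus $u(P)\ge u(Y)-1\ge-\gamma$, and $v(P)\ge-\delta$ by \eqref{compare}. This is (a). If in addition $v(P)\le R\delta$, then \eqref{compare} gives $\underline u(P)\le E^2(R\delta+\gamma)+\gamma\le3E^2R\delta$. This is (b). For such $P$ and for $P'\in J_r$, $z'\in\cN_{R\delta}$, we have $P'+z'\in\cD_j$. Hence $u(P+P'+z')\le u(P)+1$, and so $\underline u(P+P'+z')\le\underline u(P)+2E$. This gives (c) with $\Theta=2E/\delta$.

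Finally, let $k<n$. By \eqref{scale} and Lemma \ref{lem:h}(ii), after the two rescalings the function $h_1$ is bounded on $V$ by
\[
\kappa_1\,\frac r\delta\,\frac{\vartheta^{j(1-2/m)}}{(1-\gamma)^j}\,|\zeta|\le\frac{\kappa_1}{r}|\zeta|\le\kappa|\zeta| .
\]
Theorem \ref{thm:key} now yields
\[
\underline u(w'+z,-r^2)\le m_0:=2E\e+(S+3E^2R)\delta\qquad\mbox{for }|w'|\le br .
\]

The set $z+\ol B_{br}\times[-r^2,s]$ is contained in $\cD_j$, so $u\le1$ and $\underline u\le2E$ there. Since $G\ge0$, we have $\underline u_t+\cP^-(D^2\underline u)\le0$. We may therefore compare $\underline u$ in this set with
\[
m_0+\frac{2E}{b^2r^2}\big(|x-z|^2+2n\Lambda(t+r^2)\big).
\]
We obtain $\underline u(Y)\le m_0+2E(1+4n\Lambda)/b^2$. By \eqref{compare}, \eqref{gamma} and the choice of $b$ and $\e$, this gives $u(Y)\le\frac12<1-\gamma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
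Let $E,\Phi_1,\Phi_2$ be as in Lemma \ref{lem:exp}. For (ii), we apply Proposition \ref{prop:holder} to the spatial translates of $u/M$, with $\psi=0$ and $\ell$ large.

We turn to (i). By \cite{DKL} (see Proposition 2.6 of \cite{KST}), there is $\psi_0\in W^{2,1}_p(Q_1)$ such that
\[
(\psi_0)_t+\cP^-(D^2\psi_0)=Ef\quad\mbox{a.e. in }Q_1,\qquad\|\psi_0\|_{W^{2,1}_p(Q_1)}\le CE\|f\|_{L^p(Q_1)} .
\]
Since $p>n+2$, the parabolic imbedding theorem \cite{LSU} gives
\[
|\psi_0(x,t)-\psi_0(y,s)|\le\nu\big(|x-y|+|t-s|^{1/2}\big),\qquad\nu=CE\|f\|_{L^p(Q_1)} .
\]
Let $\nu'=\max_{|\xi|\le2\nu}G(\xi)$. By convexity, for $|\xi'|\le\nu$,
\[
G(\xi-\xi')\le G(2\xi)+\nu',\qquad G\Big(\frac{\xi+\xi'}A\Big)\ge G\Big(\frac\xi{2A}\Big)-\nu' .
\]
Put $\psi=\psi_0+\nu't$. We may add $\pm\psi$ to smooth test functions, because $\psi\in W^{2,1}_p$. Using
\[
\cP^+(X+Y)\ge\cP^+(X)+\cP^-(Y),\qquad\cP^-(X-Y)\le\cP^-(X)-\cP^-(Y),
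\]
we see that $\Phi_1(u)-\psi$ is a subsolution and $\Phi_2(u)+\psi$ is a supersolution, with $(G,A)$ replaced by $(G(2\,\cdot),4A)$.

Let $\kappa_1,C_3$ be the corresponding constants of Proposition \ref{prop:holder}, and let $M'=M+(\nu+\nu')/\kappa_1$. Choose $r\le1/(2C_3)$ so small that
\[
G(2\xi)\le M'/r^2\qquad\mbox{for }|\xi|\le2C_3M' .
\]
By \eqref{doubling}, $\nu'$ and $r$ are controlled by the quantities listed in (i). For every $P_0\in Q_{1/2}$, the $(P_0,r,M')$-rescaling satisfies the hypotheses of Proposition \ref{prop:holder} with $\ell=1/(2C_3r)$. This gives the estimate in $P_0+Q_r$, and (i) follows.
\end{proof}

\begin{rem}
A term $\gamma(x,t)|Du|$ with $\gamma\in L^q$, $q>2(n+2)$, is covered by Theorem \ref{thm:holder}(i), since $|\gamma||\xi|\le|\xi|^2+\gamma^2$. Our argument does not reach the range $n+2<q\le2(n+2)$, which is allowed in \cite{KST} when $G=0$.
\end{rem}

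\subsection{Degenerate equations}

In the next result, the diffusion and the gradient term are each assumed to be nondegenerate only in a part of the variables.

\begin{thm}\label{thm:deg}
Let $0\le k<n$. Assume \eqref{G} with $m>2$, \eqref{doubling}, and
\[
G(\xi)\ge c_0|(I-\Pi)\xi|^m\qquad\mbox{for some }c_0>0 .
\]
Let $f\ge0$ be constant, and let $0\le u\le M$ satisfy \eqref{sub} and \eqref{super} in $Q_1$. Then
\[
|u(P)-u(P')|\le C\,d(P,P')^\alpha\qquad\mbox{for }P,P'\in Q_{1/2}.
\]
Here $\alpha\in(0,1)$ depends only on $n,\lambda,\Lambda,m,A,A_1,\mu M$, and $C$ depends in addition on $M$, $f$, $c_0$, $\sup_{B_1}G$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:exp}, we may take $\psi=Eft$. We rescale as in the previous proof, with $M'=M+Ef/\kappa_1$. Only the condition on $V$ remains to be checked. For $\zeta\in V$ we have $h_\Gamma(\zeta)\le(\Gamma/c_0)^{1/m}|\zeta|$. Hence, by \eqref{scale},
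\[
\tilde h_1(\zeta)\le c_0^{-1/m}(M')^{-1/m'}r^{1-2/m}|\zeta|\le\kappa_1|\zeta|
\]
if $r$ is small.
\end{proof}

\section{Remarks on the hypotheses}

\subsection{Admissible Hamiltonians}

Condition \eqref{G} holds for $G=g^m$, where $g\ge0$ is any convex function with $g(0)=0$. It is preserved by sums, maxima and linear substitutions. It also holds for $G(\xi)=\exp(|B\xi|^2)-1$ with an arbitrary matrix $B$. Both \eqref{G} and \eqref{doubling} hold for finite sums
\[
G(\xi)=\sum_i|B_i\xi|^{m_i}+\sum_j\big((e_j\cdot\xi)^+\big)^{q_j},\qquad m_i,q_j>1,
\]
with constants independent of the matrices $B_i$ and the vectors $e_j$.

Let $H$ be any convex polynomial of degree at most $N_0$. Then $G=H-H(0)-DH(0)\cdot\xi$ satisfies \eqref{G} and \eqref{doubling} with $m$ and $A_1$ depending only on $N_0$. To see this, fix $\xi$. If $G(\xi)=0$, then $G$ vanishes on the line $\R\xi$. Otherwise $\pi(s)=G(s\xi)/G(\xi)$ belongs to the compact set of convex polynomials of degree at most $N_0$ with $\pi(0)=\pi'(0)=0$ and $\pi(1)=1$. No element of this set is linear on $[0,1]$. By compactness, $\pi'(1)\ge m>1$ and $\pi(2)\le A_1$. The first bound says that $\xi\cdot DG(\xi)\ge mG(\xi)$, which gives \eqref{G}. The affine part of $H$ is bounded by $\mu|\xi|^2+C$. Thus Theorems \ref{thm:harnack} and \ref{thm:holder}(i) apply to every convex polynomial Hamiltonian.

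\subsection{Three examples}

In the following examples $n=k=1$.

First, a superquadratic bound on $|H|$ is not enough. For $m>2$ and $0<\e<1$, define $u_\e$ on $(-1,1)$ by $u_\e(0)=0$ and
\[
u_\e'(x)=\min\big\{\e^{-1},\,((|x|-\e)^+)^{-1/(m-1)}\big\}.
\]
These $C^{1,1}$ functions are uniformly bounded and satisfy $|u_\e''|\le|u_\e'|^m$, but $u_\e(\e)-u_\e(-\e)=2$.

Second, Theorem \ref{thm:harnack} fails for $m=1$. Let $\Psi(y)=\int_{-\infty}^ye^{-s^2/4}\,ds$. The positive bounded functions
\[
u_j(x,t)=\Psi\Big(\frac{x-j(t+1)}{\sqrt{t+10}}\Big)
\]
solve $u_t-u_{xx}+j|u_x|=0$ in $\R\times(-9,0]$. We have $u_j(0,-1)=\Psi(0)$, while $u_j(0,0)\to0$ as $j\to\infty$.

Third, the dependence on $A_1$ in Theorem \ref{thm:holder}(ii) cannot be removed. The functions $G_j(\xi)=j^2((|\xi|-1)^+)^2$ satisfy \eqref{G} with $m=2$. Let $u$ be a bounded solution of the heat equation in $\R\times(-3,0]$ with $0\le u_x\le\frac52$, and with $u_x\ge2$ in $[-1,1]\times[-1,0]$. Choose nonnegative $\varphi\in C_c^\infty(-1,1)$ and $\chi\in C_c^\infty(-1,0)$ with $\varphi(0)>0$, $|\varphi'|\le\frac12$ and $\int\chi=1$. Let $u_j$ be the bounded solution of
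\[
(u_j)_t-(u_j)_{xx}=-j\chi(jt)\varphi(x),\qquad u_j=u\quad\mbox{for }t\le-1/j .
\]
Then $|(u_j-u)_x|\le\frac12$. Hence $G_j((u_j)_x/3)=0$ everywhere, and $G_j((u_j)_x)\ge j^2/4$ on the support of the right-hand side. For large $j$, the function $u_j$ is therefore both a subsolution and a supersolution, with $G=G_j$ and $A=3$. However, $u_j(0,0)-u_j(0,-1/j)\to-\varphi(0)$. So this family satisfies a uniform Harnack inequality, after the addition of a constant, but it is not equicontinuous.

We do not know whether the convexity in \eqref{G} can be dropped.

\end{document}
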